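\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\gothg}{\mathfrak g}
\newcommand{\gothh}{\mathfrak h}

\begin{document}

\begin{center}
{\LARGE The quantum $R$-matrix of three-dimensional}\\[6pt]
{\LARGE Euclidean gravity as an exponential}

\vspace{0.6cm}
{\large Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
The Poisson structure of Euclidean gravity in three dimensions, without
cosmological constant, is determined by a classical $r$-matrix. Schroers showed
that the quantum double $D(SU(2))$ deforms the group algebra of the Euclidean
group, and that its $R$-matrix quantises this $r$-matrix. A short proof of that
theorem is given. The quantum $R$-matrix is seen to equal $\exp(i\kappa r)$ for
every value of the deformation parameter $\kappa$, by an identity between finite
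matrices. The irreducible representations of the two algebras are not needed,
and the classical limit comes with an error bound in every unitary
representation.
\end{abstract}

\centerline{MSC 17B37, 81R50, 83C45}

\section{Introduction}

This paper aims to give an elementary proof of the theorem of Schroers \cite{S}
which links three-dimensional Euclidean gravity to the quantum double of $SU(2)$.
The setting is the combinatorial quantisation of Alekseev, Grosse and Schomerus
\cite{AGS,AS}. There, the Poisson bracket is encoded in a classical $r$-matrix,
and it is quantised by means of a solution of the quantum Yang-Baxter equation
whose first order term is that $r$-matrix.

Let $H=SU(2)$, let $G=\RR^3\rtimes H$ be the double cover of the Euclidean group,
and write $P_a$ and $J_a$ for the generators of translations and rotations. Let
$A_0$ be the group algebra of $G$, with its usual co-multiplication $\Delta_0$.
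The theorem consists of three statements.
\begin{enumerate}
\item[(i)] {\em The tensor $r=P_a\otimes J_a$ solves the classical Yang-Baxter
equation, and its symmetrisation is the invariant tensor dual to the bilinear
form in the gravitational Chern-Simons action.}
\item[(ii)] {\em For each $\kappa>0$ there is a subalgebra $A_\kappa\subset A_0$
with a co-multiplication $\Delta_\kappa$ and an $R$-matrix $R_\kappa$ which,
together with the unit, co-unit and antipode of $A_0$, make it a quasi-triangular
Hopf algebra isomorphic to $D(H)$. As $\kappa\to0$, $\Delta_\kappa$ tends to
$\Delta_0$.}
\item[(iii)] {\em In the tensor product of any two unitary representations of $G$,
$R_\kappa=1\otimes1+i\kappa\,r+{\mathcal O}(\kappa^2)$.}
\end{enumerate}

The relevance of $D(H)$ to gravity was recognised by Bais and Muller \cite{BM},
building on \cite{KM}. In \cite{S}, (iii) is obtained by realising the
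irreducible representations of $G$ on spaces of equivariant functions, expressing
$r$ as a differential operator on them and expanding the action of $R_\kappa$.
The limit in (ii) is read off from the Baker-Campbell-Hausdorff series. That
argument was adapted to Lorentzian signature in \cite{BMS}. The deformation of
the co-multiplication has also been described through momentum coordinates on
$H$ by Batista and Majid \cite{BaM} and by Joung, Mourad and Noui \cite{JMN}.

Here we treat the $R$-matrix as a function with values in a group: it assigns to
a momentum $k$ in the first factor the rotation $\exp(\kappa k)$ in the second.
The quasi-triangularity axioms then become products of group elements. Moreover,
only the translations in the first factor and the compact group $H$ in the second
play any role. Thus (iii) reduces to the fact that a finite-dimensional
representation of $H$ commutes with the exponential map. We need no induced
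representations, no differential operators and no series.

Several ingredients are known. The pull-back along the exponential map which
defines $A_\kappa$ is due to \cite{S}. The parallel description of $A_0$ and
$D(H)$, and the principle that equivariant maps give algebra morphisms between
them, are explicit in \cite{JMN}. For formal power series, exponential
$R$-matrices of semi-direct products are a familiar outcome of Drinfeld's double
construction, see e.g.\ \cite{KuM}. The solution $\exp r$ of the Yang-Baxter
equation, and the two relations (\ref{two}) below, also appear in the theory of
welded knots \cite{BD}. These formal results see only an infinitesimal
neighbourhood of the identity of $H$. Our contribution is to obtain the
exponential formula directly for the double of the group, at finite $\kappa$, and
to let it replace the limiting argument.

Sect.~2 recalls the classical background, and (i) is proved in sect.~3. In
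sect.~4 we define the two Hopf algebras and check that $D(H)$ is
quasi-triangular. The proofs of (ii) and (iii) are in sect.~5.

\section{The gravitational phase space}

We identify $k\in\RR^3$ with $k_aJ_a$ in the Lie algebra $\gothh$ of $H$, so that
rotations act by conjugation. Repeated indices are summed. The Lie algebra
$\gothg$ of $G$ has the brackets
\begin{equation}
[J_a,J_b]=\epsilon_{abc}J_c,\qquad [J_a,P_b]=\epsilon_{abc}P_c,\qquad
[P_a,P_b]=0 .
\end{equation}
The Chern-Simons action for gravity \cite{Witten} uses the symmetric form whose
only non-zero pairings are $\langle J_a,P_b\rangle=\delta_{ab}$. The dual tensor
is $t=P_a\otimes J_a+J_a\otimes P_a$.

For a surface of genus $g$ with $m$ particles, the phase space is the moduli
space of flat $G$-connections whose holonomies around the particles lie in given
conjugacy classes. Suppose that $r\in\gothg\otimes\gothg$ satisfies
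\begin{equation}
\label{FRcond}
r+\sigma(r)=t,\qquad [r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}]=0,
\end{equation}
where $\sigma$ exchanges the two factors. Fock and Rosly \cite{FR} associate to
such an $r$ a Poisson bracket on the space $G^{2g+m}$ of holonomies which, on
conjugation invariant functions, induces the Atiyah-Bott bracket of the moduli
space; see \cite{MS} for groups of our type. This is the sense in which $r$
describes the phase space, both here and in \cite{S}. The result of Fock and
Rosly is not used in proving (i)--(iii).

\section{The classical $r$-matrix of $iso(3)$}

Take $r=P_a\otimes J_a$, so that $r+\sigma(r)=t$, and put
$\delta(X)=[X\otimes1+1\otimes X,r]$. Being the scalar product of two vectors,
$r$ is invariant under rotations. Hence
\begin{equation}
\delta(J_a)=0,\qquad
\delta(P_a)=P_b\otimes[P_a,J_b]=\epsilon_{abc}P_b\otimes P_c .
\end{equation}
These tensors are antisymmetric, which says that $t$ is invariant. Furthermore
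\begin{equation}
\label{two}
[r_{12},r_{13}]=[P_a,P_b]\otimes J_a\otimes J_b=0,\qquad
[r_{12}+r_{13},r_{23}]=P_a\otimes\delta(J_a)=0 .
\end{equation}
Adding the two equations gives the Yang-Baxter equation in (\ref{FRcond}), and
(i) is proved.

The example $g=0$, $m=1$ worked out in \cite{S} is not needed later, but it too
can be done briefly. Let $X^L$ and $X^R$ generate the flows
$\gamma\mapsto\exp(-sX)\gamma$ and $\gamma\mapsto\gamma\exp(sX)$ on $G$. With
$X\wedge Y=X\otimes Y-Y\otimes X$, the Fock-Rosly bivector is
$\frac12(P^R_a\wedge J^R_a+P^L_a\wedge J^L_a)+P^R_a\wedge J^L_a$. Invariance of
$t$ means that the tensor fields $t^{RR}$ and $t^{LL}$ agree. Adding
$\frac12(t^{RR}-t^{LL})$ turns the bivector into
\begin{equation}
P^R_a\otimes(J^R_a+J^L_a)-J^L_a\otimes(P^R_a+P^L_a).
\end{equation}
The calculation in \cite{S} uses the coordinates given by the ordered product
$\gamma=\exp(p_aJ_a)\exp(j_aP_a)$. In these, $P^R_a=\partial/\partial j_a$,
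$P^L_ap_b=0$ and $J^L_aj_b=0$. Therefore $\{p_a,p_b\}=0$, and
$\{j_a,\cdot\,\}=J^R_a+J^L_a$. This vector field generates conjugation by
$\exp(-sJ_a)$, which rotates both $p$ and $j$. We recover the Kostant-Kirillov
brackets $\{j_a,j_b\}=\epsilon_{abc}j_c$ and $\{j_a,p_b\}=\epsilon_{abc}p_c$.

\section{The group algebra and the quantum double}

The algebras $A_0$ and $D(H)$ differ only in their group $K$ of momenta, which is
$(\gothh,+)$ for the first and $H$ for the second. In both cases $H$ acts on $K$
by conjugation. We write the law of $K$ multiplicatively, $e$ for identity
elements, and $\delta_w$ for the unit point mass at $w$.

Let $M_n(K)$ be the space of bounded, weakly continuous functions on $K^n$ with
values in the complex measures on $H^n$. With $*$ denoting convolution, its
product is
\begin{equation}
\label{mult}
(F\bullet F')(x)=\int_{H^n}F(x,dw)\;\delta_w*F'(w^{-1}xw),
\end{equation}
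and its unit is $\delta_e$. This is an associative algebra, since (\ref{mult}) is
the composition law of the operators
$(F\psi)(x,v)=\int F(x,dw)\,\psi(w^{-1}xw,w^{-1}v)$ on bounded continuous
functions on $K^n\times H^n$.

Let $A(K)\subset M_1(K)$ be the subalgebra of elements
$F(x)=\int d\mu(w)\,f(x,w)\,\delta_w$. Here $\mu$ is the Haar measure plus
countably many point masses, and $f$ is measurable, bounded and uniformly
continuous in $x$ for each $w$, and satisfies
$\int d\mu(w)\sup_x|f(x,w)|<\infty$. By dominated convergence such an $F$ is
continuous in the total variation norm. Define
\begin{align}
\label{hopf}
(\Delta F)(x_1,x_2)&=\int F(x_1x_2,dw)\,\delta_{(w,w)},\qquad
\epsilon(F)=\int F(e,dw),\nonumber\\
(SF)(x)&=\int d\mu(w)\,f(wx^{-1}w^{-1},w)\,\delta_{w^{-1}} .
\end{align}
As usual for continuous groups, tensor products have to be completed. We read
$n$-fold tensors as elements of $M_n(K)$, where the formula for $\Delta$ can be
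applied to any one factor. The map $\Delta$ is multiplicative because conjugation
preserves products in $K$. Co-associativity and the axioms for $\epsilon$ and $S$
are the three group axioms of $K$, applied in the argument of
$F$.\footnote{For the antipode, $S\otimes\mathrm{id}$ and
$\mathrm{id}\otimes S$ followed by multiplication send
$\varphi(x_1,x_2)\delta_{(w,w)}$ to $\varphi(wx^{-1}w^{-1},wxw^{-1})\delta_e$ and
$\varphi(x,x^{-1})\delta_e$. One puts $\varphi=f(x_1x_2,w)$ and integrates over
$w$.}
The Hopf algebras of \cite{S} are, by definition,
\begin{equation}
A_0=A(\gothh),\qquad D(H)=A(H).
\end{equation}
The group $G$ is contained in $A_0$ via the Fourier transform,
\begin{equation}
\label{wave}
(a,u)\mapsto\exp(-ik\cdot a)\,\delta_u .
\end{equation}

The $R$-matrix of $D(H)$ \cite{KM} is a single point mass at each point of
$H^2$:
\begin{equation}
R(x_1,x_2)=\delta_{(e,x_1)} .
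\end{equation}
By (\ref{mult}), elements $\delta_{b(x)}$ and $\delta_{c(x)}$ of this kind
multiply to the point mass at $b(x)\,c\bigl(b(x)^{-1}xb(x)\bigr)$. Thus $R$ has
the inverse $\delta_{(e,x_1^{-1})}$, and
\begin{alignat}{2}
R_{13}\bullet R_{23}&=\delta_{(e,e,x_1x_2)}&&=(\Delta\otimes\mathrm{id})R,
\nonumber\\
R_{13}\bullet R_{12}&=\delta_{(e,x_1,x_1)}&&=(\mathrm{id}\otimes\Delta)R,\\
R_{12}\bullet R_{13}\bullet R_{23}&=\delta_{(e,x_1,x_2x_1)}
&&=R_{23}\bullet R_{13}\bullet R_{12}.\nonumber
\end{alignat}
Finally, using $x_1(x_1^{-1}x_2x_1)=x_2x_1$ on the left and
$w(w^{-1}x_1w)=x_1w$ on the right,
\begin{equation}
R\bullet\Delta F=\int F(x_2x_1,dw)\,\delta_{(w,x_1w)}=\sigma(\Delta F)\bullet R .
\end{equation}
So $D(H)$ is quasi-triangular, and $R$ solves the quantum Yang-Baxter equation.

\section{The deformation and its $R$-matrix}

For $\kappa>0$ define $E_\kappa:M_n(H)\to M_n(\gothh)$ by
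\begin{equation}
(E_\kappa F)(k_1,\dots,k_n)=F(\exp\kappa k_1,\dots,\exp\kappa k_n).
\end{equation}
The map $\exp:\gothh\to H$ is onto and uniformly continuous, so $E_\kappa$ is
injective and sends $D(H)$ into $A_0$. Now, apart from $\Delta$, the operations
(\ref{mult}) and (\ref{hopf}) refer to $K$ only through conjugation, inversion and
the identity element. All three are respected by $\exp$. Hence $E_\kappa$
preserves product, unit, co-unit and antipode, and
\begin{equation}
A_\kappa=E_\kappa D(H),\qquad
\Delta_\kappa=E_\kappa\,\Delta\,E_\kappa^{-1},\qquad R_\kappa=E_\kappa R
\end{equation}
define a quasi-triangular Hopf algebra of the kind required in
(ii).\footnote{It is the one in \cite{S}. The periodicity conditions imposed
there say that a function is constant on the fibres of $k\mapsto\exp\kappa k$.
Such a function, if continuous, descends continuously to $H$, because $H$ is the
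quotient of the compact ball $|k|\le2\pi/\kappa$ by this map.}

Since $A_\kappa$ varies with $\kappa$, we take the limit of $\Delta_\kappa$ along
families $F_\kappa\in A_\kappa$ which converge to some $F\in A_0$, in total
variation and locally uniformly in $k$. Every $F\in A_0$ is such a limit. Indeed,
let $\log$ be the local inverse of $\exp$ near $e$, and let $\chi$ be a
continuous function on $H$, supported in the domain of $\log$ and equal to $1$
near $e$. The image under $E_\kappa$ of $x\mapsto\chi(x)F(\kappa^{-1}\log x)$
then agrees with $F$ on any given compact set once $\kappa$ is small. For any
convergent family, bounded $k_1,k_2$ and small $\kappa$, the definition of
$\Delta_\kappa$ reads
\begin{equation}
(\Delta_\kappa F_\kappa)(k_1,k_2)=\int F_\kappa(q_\kappa,dw)\,\delta_{(w,w)},
\qquad q_\kappa=\kappa^{-1}\log(\exp\kappa k_1\,\exp\kappa k_2).
\end{equation}
The derivative of group multiplication at the identity is addition, so
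$q_\kappa\to k_1+k_2$ locally uniformly. Since $F$ is continuous,
$\Delta_\kappa F_\kappa\to\Delta_0F$ in the same sense as $F_\kappa\to F$. This
completes the proof of (ii).

It remains to compare $r$ with
\begin{equation}
\label{Rk}
R_\kappa(k_1,k_2)=\delta_{(e,\,\exp\kappa k_1)} .
\end{equation}
Let $V$ and $W$ be unitary representations of $G$. In accordance with
(\ref{wave}), functions of $k$ act as functions of the commuting self-adjoint
operators $iP_a$, and $\delta_u$ acts as the rotation $u$.\footnote{On
irreducible representations this is the action used in \cite{S}, with the sign of
$k$ fixed by the Fourier transform defined there. The opposite sign in
(\ref{wave}) would replace $r$ by $-r$ below.} By the spectral theorem we may take
$V=L^2(Y)$, with $iP_a$ acting as multiplication by a real function $k_a(y)$.
Since $H$ is compact, $W$ is an orthogonal sum of finite-dimensional
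representations $(W_\rho,\rho)$ of $H$. So $V\otimes W$ is the orthogonal sum of
the spaces $L^2(Y,W_\rho)$, and on each of them both of our operators are
multiplications by matrices:
\begin{equation}
r=-i\,d\rho\bigl(k(y)\bigr),\qquad R_\kappa=\rho\bigl(\exp\kappa k(y)\bigr).
\end{equation}
The first matrix is Hermitian, so $r$ is self-adjoint on its natural domain.
Because $\rho\circ\exp=\exp\circ\,d\rho$, we conclude that
\begin{equation}
\label{result}
R_\kappa=\exp(i\kappa\,r)\qquad\mbox{for all }\kappa>0 .
\end{equation}
For real $s$ one has $|\exp(is)-1-is|\le s^2/2$. Hence, for every $\Phi$ in the
domain of $r^2$, and in particular for every smooth vector,
\begin{equation}
\label{bound}
\bigl\|(R_\kappa-1\otimes1-i\kappa\,r)\Phi\bigr\|\le\frac{\kappa^2}{2}\,
\|r^2\Phi\| .
\end{equation}
This is (iii).

\section{Discussion and outlook}

The estimate (\ref{bound}) shows when the classical approximation is good. If $V$
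describes a particle of mass $M$, so that $|k|=M$, and $\rho$ has spin $j$, then
$r$ has norm $Mj$ on $L^2(Y,W_\rho)$. The error on that subspace is therefore at
most $(\kappa Mj)^2/2$. If $M>0$ and $W$ contains arbitrarily high spins, $r$ is
unbounded, so (iii) can only hold vector by vector and not in operator norm.

The proofs of (i)--(iii) used only that $H$ is compact, that $\gothh$ has an
invariant inner product and that $\exp$ is onto. They apply to every compact
connected Lie group $H$, with $G=\gothh\rtimes H$ and with $\epsilon_{abc}$
replaced by the structure constants in an orthonormal basis. This covers the
compact connected case of a generalisation proposed in \cite{S}. For non-compact
$H$ the exponential map need not be onto, and $E_\kappa$ may have a kernel.

Like \cite{S}, we have supplied the $R$-matrix which the combinatorial scheme
takes as its input, and have not constructed the resulting algebra of
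observables. For the quantisation of the algebra of holonomies, and the action of
the quantum double on it, we refer to \cite{MS}.

\end{document}
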